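# Delay feedback for hybrid SDEs: an exact criterion and the optimal delay margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Liu, Deng and Mao proved that a feedback which stabilises a globally Lipschitz hybrid SDE in $p$th moment still does so after a small delay. We strengthen this theorem in two ways, for every $p>0$. For locally Lipschitz coefficients, we show that uniform exponential stability under small delays is equivalent to delay-free exponential stability plus uniform ultimate boundedness. For globally Lipschitz coefficients, we find the order of the worst-case delay margin. It is $M^{-\ell/\gamma}$, where $M$ is the overshoot, $\gamma$ the decay rate, and $\ell$ the rate at which solutions can separate. Examples match this order up to a constant factor whenever $\gamma<2p\ell$.

## 1. Previous results and what is new

Let $B$ be a Brownian motion and $r$ an independent finite Markov chain. Consider

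$$dx=[f(x(t),r(t),t)+u(x(t-\tau),r(t),t)]\,dt+g(x(t),r(t),t)\,dB. \tag{1}$$

Suppose that $f,u,g$ vanish at $0$ and have global Lipschitz constants $L_1,L_2,L_3$, and that the equation with $\tau=0$ satisfies $\mathbb E|y(t)|^p\le Me^{-\gamma(t-s)}\mathbb E|y(s)|^p$. Hu, Liu, Deng and Mao [1, Theorem 4.1] proved that (1) is then exponentially stable, in $p$th moment and almost surely, for $\tau<\tau^*$.

To see the size of their margin, put

$$\bar p=\max(p,2),\qquad \Lambda=L_1+L_2+\tfrac12(\bar p-1)L_3^2 .$$

The definition of $\tau^*$ in [1, Remark 4.2] forces $T\tau^{\bar p/2}e^{2\bar p\Lambda T}=O(1)$ for some $T\ge\gamma^{-1}\log M$. Hence $\tau^*=O(M^{-4\Lambda/\gamma})$ as $M\to\infty$.

The other results I know fall into three groups.

* **Globally Lipschitz coefficients.** Related transfer theorems were proved by Guo, Mao and Yue [2], by Zong, Li, Yin and Zhang [3] (including state-dependent delays), and by Song, Geng and Liu [4] (an equivalence, for sampled data).
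* **Global stability under Lyapunov conditions.** Li and Mao [5], Dong and Mao [6], and Xu and Mao [7] treat superlinear equations under structured Lyapunov-type inequalities on the whole space. Wang, Sun, Zhou and Mao [9] allow locally Lipschitz drifts of linear growth for $0<p<2$, given a Lyapunov function with derivative bounds.
* **General locally Lipschitz coefficients.** Under Lyapunov conditions, the 2026 papers [8, 9] obtain convergence with probability $1-\epsilon$. The admissible delay or sampling period depends on $\epsilon$ and on the size of the initial state. Counterexamples in [1, 8] show that global stability can fail.

This paper makes the following contributions.

1. Theorem 1 characterises when uniform global stability survives small delays, for locally Lipschitz coefficients and without a Lyapunov function. Corollary 2 gives a checkable condition under which $f$, $g$ and the control $u$ may all be superlinear.
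2. Theorem 3 raises the margin from $O(M^{-4\Lambda/\gamma})$ to order $M^{-\ell/\gamma}$, where one can always take $\ell\le\Lambda$. This holds when $u$ is independent of time or Lipschitz in time. For arbitrary time dependence and arbitrary adapted delays we obtain order $M^{-2\ell/\gamma}$.
3. Theorem 4 shows that the order $M^{-\ell/\gamma}$ is optimal, as is the corresponding order for retaining a prescribed decay rate. I know of no earlier matching bounds for this problem.
4. Proposition 5 is a fully explicit test. On the constants of the example in [1], it enlarges the certified delay more than 600-fold.

## 2. Setting and results

Fix $p>0$ and put $\kappa=\min(p,1)$. The filtration $(\mathcal F_t)$ satisfies the usual conditions, and $\mathbb E_s,\mathbb P_s$ denote conditioning on $\mathcal F_s$. Given $\mathcal F_s$, the processes $B(s+\cdot)-B(s)$ and $r(s+\cdot)$ are a Brownian motion and an independent copy of the chain started at $r(s)$. The total jump rate out of each mode is at most $\nu$.

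A *delay of size* $\tau\in(0,1]$ is a pair of progressively measurable processes $\delta,\delta'$ with values in $[0,\tau]$. Put $\hat x(t)=x(t-\delta(t))$ and $\hat r(t)=r((t-\delta'(t))\vee0)$. We study

$$dx=[f(x,r,t)+u(\hat x,\hat r,t)]\,dt+[g(x,r,t)+v(\hat x,\hat r,t)]\,dB \tag{2}$$

and its delay-free version

$$dy=F(y,r,t)\,dt+G(y,r,t)\,dB,\qquad F=f+u,\quad G=g+v. \tag{3}$$

Equation (1) is the case $v=0$, $\delta\equiv\tau$, $\delta'\equiv0$. Sampled-data feedback is also included.

**Standing assumption.** The functions $f,u,g,v$ are Borel, vanish at $x=0$, and are Lipschitz in $x$ on each ball, uniformly in the mode and time.

Both equations then have unique maximal solutions. Write $\|x_t\|=\sup_{t-1\le t'\le t}|x(t')|$. A history given on an interval of length $\tau$ is extended to the left by a constant.

Each of the following properties is required for all $t\ge s\ge0$ and all $\mathcal F_s$-measurable initial data at time $s$. Each includes non-explosion.

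$$
\begin{aligned}
\mathrm E(M,\gamma):&\quad \mathbb E_s|y(t)|^p\le Me^{-\gamma(t-s)}|y(s)|^p,\\
\mathrm S(K,\lambda):&\quad \mathbb E_s\|x_t\|^p\le Ke^{-\lambda(t-s)}\|x_s\|^p,\\
\mathrm U(K,\beta):&\quad \mathbb E_s\|x_t\|^p\le Ke^{-\beta(t-s)}\|x_s\|^p+K .
\end{aligned}
$$

Property E, with $M\ge1$ and $\gamma>0$, is the hypothesis of [1]. Property S with $\lambda>0$ implies both conclusions of [1]. Indeed, $\sum_n e^{\lambda'n}\|x_n\|^p<\infty$ a.s. for each $\lambda'<\lambda$, so

$$\limsup_{t\to\infty}t^{-1}\log|x(t)|\le-\lambda/p\quad\text{a.s.}$$

Property U is ultimate boundedness. It does not require convergence to $0$.

### Locally Lipschitz coefficients

**Theorem 1.**

(a) *Assume $\mathrm E(M,\gamma)$. Let $K,\beta>0$ and $0<\lambda<\min(\beta,\gamma)$. There are $\tau_*,K'>0$ such that, for every delay of size at most $\tau_*$, $\mathrm U(K,\beta)$ implies $\mathrm S(K',\lambda)$.*

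(b) *Suppose $\mathrm S(K,\lambda)$, with $\lambda>0$, holds for a sequence of delays whose sizes tend to $0$. Then $\mathrm E(K,\lambda)$ holds, and so does $\mathrm U(K,\lambda)$ for those delays.*

In particular, (1) satisfies S uniformly for small $\tau$ if and only if E holds and U holds uniformly for small $\tau$.

**Corollary 2.** *Let $v=0$. Suppose that, for some $c,c'>0$, $m>1$, $k\ge1$ and $q\ge2$ with $q>p$,*

$$x\cdot f+\tfrac{q-1}2|g|^2\le c-c'|x|^{m+1},\qquad |u|\le c(1+|x|^k),\qquad k(q+m-1)<qm. \tag{4}$$

*If $\mathrm E(M,\gamma)$ holds and $0<\lambda<\gamma$, then there is $K'$ such that $\mathrm S(K',\lambda)$ holds for all delays of sufficiently small size.*

Condition (4) only restricts behaviour at infinity. Its last inequality is automatic for $k=1$. As an example with $k=3$, take

$$dx=(x+3x^3-x^5-2\hat x-4\hat x^3)\,dt+x^2dB .$$

Here $2xF+G^2\le-2x^2$, so $\mathrm E(1,2)$ holds with $p=2$. Condition (4) holds with $m=5$ and $q=7$. Thus a sufficiently fast cubic feedback gives global mean-square stability at any prescribed rate below $2$.

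### Globally Lipschitz coefficients

Let $\ell>0$ be such that any two solutions of (3), driven by the same $B$ and $r$, satisfy

$$\mathbb E_s|y(t)-y'(t)|^p\le e^{p\ell(t-s)}|y(s)-y'(s)|^p. \tag{5}$$

By Itô's formula and Jensen's inequality, (5) holds whenever

$$(x-x')\cdot(F(x)-F(x'))+\tfrac{\bar p-1}2|G(x)-G(x')|^2\le\ell|x-x'|^2$$

in every mode and at every time. For (1), $\ell=\Lambda$ is always admissible. Define

$$\theta(\lambda)=\frac{\ell+\lambda/p}{\gamma-\lambda},\qquad 0\le\lambda<\gamma .$$

Let $L$ be a common global Lipschitz constant of $f,u,g,v$. The *standard case* is

$$v=0,\qquad\delta\equiv\tau,\qquad |u(x,i,t)-u(x,i,t')|\le L|x||t-t'| .$$

Put $\varepsilon=\tau$ in the standard case and $\varepsilon=\sqrt\tau$ otherwise.

**Theorem 3.** *Assume the coefficients are globally $L$-Lipschitz and that $\mathrm E(M,\gamma)$ and (5) hold. There is $C$, depending only on $p,\gamma,\ell,L,\nu$, such that for every $\lambda\in[0,\gamma)$,*

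$$\varepsilon\le(CM)^{-\theta(\lambda)}\quad\Longrightarrow\quad \mathrm S(CM,\lambda).$$

*In particular, (2) is exponentially stable if $\varepsilon<(CM)^{-\ell/\gamma}$.*

**Theorem 4.** *Let $p,\gamma,\ell>0$ and $0\le\lambda<\gamma$, with $\theta=\theta(\lambda)>1/(2p)$. There are constants $L,\nu,C'$ such that, for every sufficiently large $M$, some system (1) has the following properties.*

* *It is autonomous, $g=0$, and $u$ is linear in $x$. Its dimension and number of modes do not depend on $M$.*
* *Its coefficients are $L$-Lipschitz, its total jump rates are at most $\nu$, and it satisfies $\mathrm E(M,\gamma)$ and (5).*
* *For $\tau=C'M^{-\theta}$ it has a solution with $|x(t)|^p=e^{(p\tau-\lambda)t}$. Hence $\mathrm S(K,\lambda)$ fails for every $K$.*

Take $\lambda=0$, $\gamma<2p\ell$, and $L,\nu$ sufficiently large. The two theorems show that the worst-case delay margin in the standard case lies between two constant multiples of $M^{-\ell/\gamma}$.

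**Proposition 5.** *Consider (2) with $v=0$, $\delta'\equiv0$ and $\delta$ deterministic. Let $f,u,g$ have global Lipschitz constants $L_1,L_2,L_3>0$, and assume $\mathrm E(M,\gamma)$. Put $\omega=(L_1+L_2)\tau+L_3\sqrt{(\bar p-1)\tau}$. If, for some $T\ge2\tau$,*

$$(Me^{-\gamma T})^{\kappa/p}+(L_2T\omega e^{\Lambda T})^\kappa+2(9L_2\tau\omega e^{2\Lambda T})^\kappa<1, \tag{6}$$

*then $\mathrm S(K,\lambda)$ holds for some $K,\lambda>0$.*

The constants reported in [1, Example 5.3] are $p=0.99$, $M=1.127816$, $\gamma=0.2278604$ and $(L_1,L_2,L_3)=(1.118034,\,0.565,\,0.5)$. The margin obtained there is $2.93\times10^{-6}$. With the same constants, $T=0.8$ and $\tau\le1.8\times10^{-3}$, the three terms in (6) are less than $0.940$, $0.049$ and $0.009$. So (6) holds.

## 3. Finite-time estimates

As in [1, 2], we compare (2) with restarted solutions of (3). Let $y^s$ denote the solution of (3) with $y^s(s)=x(s)$. Put

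$$O(t)=\sup_{t-\tau\le t'\le t}|x(t')-x(t)| .$$

**Lemma 6.** *Let the coefficients be globally $L$-Lipschitz, and let $q>0$ and $T\ge1$. There is $C=C(q,T,L,\nu)$ such that, with suprema over $[s,s+T]$:*

(a) $\mathbb E_s\sup|x|^q\le C\|x_s\|^q$, *and* $\mathbb E_s\sup|y-y'|^q\le C|y(s)-y'(s)|^q$ *for solutions $y,y'$ of (3);*

(b) $\mathbb E_s\sup|x-y^s|^q\le C\varepsilon^q\|x_s\|^q$.

*Proof.* By Jensen's inequality we may assume $q\ge2$. Part (a) is the usual consequence of the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities, since $|\hat x(t)|\le\sup_{[s-1,t]}|x|$. Part (a) and BDG also give

$$\mathbb E_sO(t)^q\le C\tau^{q/2}\|x_s\|^q\qquad(s+\tau\le t\le s+T). \tag{7}$$

Set $e_u=u(\hat x,\hat r,t)-u(x,r,t)$, define $e_v$ likewise, and let

$$R(t)=\int_s^te_u\,dt'+\int_s^te_v\,dB.$$

Then

$$x-y^s=\int_s^\cdot(F(x)-F(y^s))\,dt+\int_s^\cdot(G(x)-G(y^s))\,dB+R .$$

BDG and Gronwall give $\mathbb E_s\sup|x-y^s|^q\le C\,\mathbb E_s\sup|R|^q$. It remains to estimate $R$.

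Let $X=\sup_{[s-1,s+T]}|x|$, and let $J$ count the jumps of $r$ in $(s,s+T]$. Conditionally on $\mathcal F_s$, $J$ is dominated by a Poisson variable of mean $\nu T$. By Cauchy–Schwarz and (a),

$$\mathbb E_s[(1+J)^qX^q]\le C\|x_s\|^q. \tag{8}$$

Let $\mathcal B$ be the set of $t\in[s,s+T]$ such that $t\le s+\tau$ or $r$ jumps in $(t-\tau,t]$. Its measure is at most $\tau(1+J)$, and $\hat r=r$ outside it. Therefore

$$|e_u|+|e_v|\le4LX\mathbf 1_{\mathcal B}+2L\,O(t)\mathbf 1_{\mathcal B^c}.$$

By BDG, (7) and (8),

$$\mathbb E_s\sup|R|^q\le C\,\mathbb E_s\Big(\int_s^{s+T}(|e_u|+|e_v|)^2dt\Big)^{q/2}\le C\tau^{q/2}\|x_s\|^q .$$

In the standard case there is cancellation. Replacing $\hat r$ by $r$ changes $R$ by at most $2LX\tau(1+J)$. On an interval $(a,b)$ where $r=i$, put $U(t)=u(x(t),i,t+\tau)$. Then

$$\int_a^b[u(x(t-\tau),i,t)-u(x(t),i,t)]\,dt=\int_{a-\tau}^aU-\int_{b-\tau}^bU+\int_a^b[U(t)-u(x(t),i,t)]\,dt .$$

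This has norm at most $(2+b-a)L\tau X$. Summing over at most $1+J$ intervals gives $\sup|R|\le(4+T)L\tau X(1+J)$. Now apply (8). ∎

For locally Lipschitz coefficients, *truncation at radius $N$* means composing them with the projection onto the closed ball of radius $N$. The truncated coefficients are globally Lipschitz. A solution whose history lies in the ball is unchanged until it leaves the ball.

The important feature of the next lemma is that the error is small relative to the initial state, however small that state is.

**Lemma 7.** *Let $K,\beta,R,\eta>0$ and $T\in\mathbb N$. There is $\tau_1>0$ such that, for every delay of size at most $\tau_1$ satisfying $\mathrm U(K,\beta)$ and every $s$,*

$$\mathbb E_s[1\wedge\Delta^p]\le\eta\|x_s\|^p\quad\text{on }\{\|x_s\|\le R\}.$$

*Here $\Delta=\sup_{[s,s+T]}|x-y^s|$, with $\Delta=\infty$ if $y^s$ explodes by time $s+T$.*

*Proof.* Let $X=\sup_{[s-1,s+T]}|x|$ and $N>\max(1,R)$. Lemma 6(a), with exponent $2p$ and truncation at radius $1$, gives

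$$\mathbb P_s(X\ge N)\le\mathbb P_s(X\ge1)\le C\|x_s\|^{2p}.$$

(This is trivial if $\|x_s\|\ge1$.) Property U gives

$$\mathbb P_s(X\ge N)\le(T+1)K(R^p+1)N^{-p}.$$

Taking the geometric mean of these bounds, $\mathbb P_s(X\ge N)\le C'N^{-p/2}\|x_s\|^p$. Fix $N$ with $C'N^{-p/2}\le\eta/2$.

Let $\tilde\Delta$ be the analogue of $\Delta$ for the equations truncated at radius $N+1$. On $\{X<N,\ \tilde\Delta<1\}$ neither truncated solution reaches that radius, so $\Delta=\tilde\Delta$. Hence

$$1\wedge\Delta^p\le\mathbf 1_{\{X\ge N\}}+\tilde\Delta^p .$$

By Lemma 6(b), $\mathbb E_s\tilde\Delta^p\le C_N\tau^{p/2}\|x_s\|^p$. Choose $\tau_1$ with $C_N\tau_1^{p/2}\le\eta/2$. ∎

## 4. The locally Lipschitz theory

### Proof of Theorem 1(a)

We treat large and bounded initial states separately, as in Harris-type ergodic arguments. All constants are uniform in the starting time, which we write as $0$.

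Fix $\lambda<\lambda'<\min(\beta,\gamma)$. Let $T$ be an integer, to be chosen at the end. Take $\tau_*$ from Lemma 7 with $R^p=e^{\beta T}$ and $\eta=e^{-\gamma T}$. Write

$$\phi=\|x_0\|^p,\qquad \mu_n=\mathbb E_0\|x_n\|^p .$$

**The constants $C_1,\dots,C_5$ below do not depend on $T$.** In Steps 1–3 we work on $\{\|x_0\|\le R\}$.

*Step 1: truncated moments decay.* Truncation at radius $1$ and Lemma 6(a) give

$$\mathbb E_j\Big[1\wedge\sup_{[j,j+1]}|y^0|^p\Big]\le C_1|y^0(j)|^p .$$

Summing over $j\ge k-1$ and using E, we obtain for $k\ge1$

$$\mathbb E_0\Big[1\wedge\sup_{t\ge k-1}|y^0(t)|^p\Big]\le C_2e^{-\gamma k}\phi .$$

Put $Y_k=\sup_{[k-1,T]}|x|$. Lemma 7 now gives

$$\mathbb E_0[1\wedge Y_k^p]\le C_3e^{-\gamma k}\phi\qquad(0\le k\le T). \tag{9}$$

For $k=0$ we used $Y_0=\max(\|x_0\|,Y_1)$.

*Step 2: large excursions.* We claim that for integers $0\le k\le n\le T$,

$$\mu_n\le Ke^{-\beta(n-k)}\mu_k+C_4e^{-\gamma k}\phi . \tag{10}$$

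Let $\zeta=\inf\{t\ge k:|x(t)|\ge1\}$. Split the expectation defining $\mu_n$ over three events.

The first is $\{\|x_k\|\ge1\}$. By U at time $k$, it contributes at most

$$Ke^{-\beta(n-k)}\mu_k+K\,\mathbb P_0(Y_k\ge1).$$

The second is $A=\{\|x_k\|<1,\ \zeta<n\}$. On $A$, the stopping time $\zeta_j=2^{-j}\lceil2^j\zeta\rceil$ takes finitely many values, all at most $n$. Applying U at each value gives

$$\mathbb E_0\big[\|x_n\|^p;\ A,\ \|x_{\zeta_j}\|\le2\big]\le K(2^p+1)\mathbb P_0(A).$$

On $A$ we have $\|x_{\zeta_j}\|\to\|x_\zeta\|=1$. By Fatou's lemma, $A$ contributes at most $K(2^p+1)\mathbb P_0(Y_k\ge1)$.

On the remaining event, $\|x_n\|^p\le1\wedge Y_k^p$. Since $\mathbb P_0(Y_k\ge1)\le\mathbb E_0[1\wedge Y_k^p]$, (9) proves (10).

*Step 3: full moments decay.* Choose an integer $h\ge1$ with $Ke^{-\beta h}\le\frac12e^{-\lambda'h}$. Taking $k=0$ in (10) gives $\mu_n\le(K+C_4)\phi$. For $h\le n\le T$, taking $k=n-h$ gives

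$$e^{\lambda'n}\mu_n\le\tfrac12e^{\lambda'(n-h)}\mu_{n-h}+C_4e^{\lambda'h}\phi .$$

By induction, with $C_5=2(K+C_4)e^{\lambda'h}$,

$$\mu_n\le C_5e^{-\lambda'n}\phi\qquad(0\le n\le T). \tag{11}$$

*Step 4: all initial states.* If $\|x_0\|>R$, then $1\le e^{-\beta T}\phi$. Property U then gives $\mu_n\le2Ke^{-\beta n}\phi$ for $n\le T$. So (11) holds for all initial data.

Choose $T$ with $C_5e^{-\lambda'T}\le e^{-\lambda T}$. For every starting time $s$,

$$\mathbb E_s\|x_{s+T}\|^p\le e^{-\lambda T}\|x_s\|^p .$$

Iterate this and use (11) within each block. Non-integer times are covered by $\|x_t\|\le\max(\|x_{s+n}\|,\|x_{s+n+1}\|)$ for $t\in[s+n,s+n+1]$. This proves $\mathrm S(K',\lambda)$. ∎

### Proof of Theorem 1(b)

Clearly S implies U. Fix $s$ and an $\mathcal F_s$-measurable $\xi$. Start each delayed equation from the constant history $\xi$. Lemma 7, with $R$ and $T$ arbitrary, shows that the solution $y$ of (3) from $\xi$ does not explode. It also shows that the delayed solutions converge to $y$ in probability on bounded intervals. Pass to an almost surely convergent subsequence and apply the conditional Fatou lemma to S. ∎

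### Proof of Corollary 2

By Theorem 1, it suffices to prove $\mathrm U(K,\gamma)$ with one $K$ for all delays. Again write the starting time as $0$.

We use Lenglart's inequality [10, Ch. IV, §4]. Let $Z,H\ge0$ be continuous adapted processes, with $H$ nondecreasing and $\mathbb EZ(\sigma)\le\mathbb EH(\sigma)$ for all bounded stopping times $\sigma$. Then for $0<\alpha<1$,

$$\mathbb E\sup Z^\alpha\le c_\alpha\,\mathbb EH(\infty)^\alpha,\qquad c_\alpha=\frac{2-\alpha}{1-\alpha}.$$

We apply it conditionally on $\mathcal F_0$, with $\alpha=p/q$.

By (4) and Young's inequality, the Itô drift of $|x|^q$ is at most

$$C-\tfrac12qc'|x|^{q+m-1}+C|\hat x|^{k(q+m-1)/m}.$$

For any $A,\eta>0$, this is at most $C_{A,\eta}-A|x|^q+\eta|\hat x|^q$.

Let $Z(t)=e^{At}|x(t)|^q$, let $\zeta=2\wedge\inf\{t\ge0:|x(t)|\ge N\}$, and put $Z^*=\sup_{[-1,\zeta]}Z$. By Itô's formula, Lenglart's hypothesis holds, after stopping at $\zeta$, with

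$$H(t)=|x(0)|^q+\int_0^te^{At'}(C_{A,\eta}+\eta|\hat x(t')|^q)\,dt' .$$

Moreover $H(\zeta)\le\|x_0\|^q+C'+2\eta e^AZ^*$. Choose $\eta$ with $c_\alpha(2\eta e^A)^\alpha\le\frac12$. Since $\mathbb E_0(Z^*)^\alpha$ is finite, we obtain

$$\mathbb E_0(Z^*)^\alpha\le(2+2c_\alpha)\|x_0\|^p+C_A .$$

Let $N\to\infty$. This excludes explosion on $[0,2]$ and gives, for $j=1,2$,

$$\mathbb E_0\|x_j\|^p\le(2+2c_\alpha)e^{-\alpha A(j-1)}\|x_0\|^p+C_A .$$

Choose $A$ with $(2+2c_\alpha)e^{-\alpha A}\le e^{-2\gamma}$. Iteration over intervals of length $2$ proves $\mathrm U(K,\gamma)$. ∎

### Property U cannot be dropped

Neither linear growth nor a one-sided Lipschitz condition can replace U, even with a linear control and no noise. Both examples are in $\mathbb C=\mathbb R^2$.

*Linear growth.* Let $k\ge0$ be smooth, unbounded and zero near $0$, with $I=\int_0^\infty k(\rho)\,d\rho/\rho<\infty$. Take

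$$f(z)=-\frac z{1+k(|z|)},\qquad u(z)=iz .$$

Separation of variables gives $|y(t)|\le e^{I-t}|y(0)|$. For any $\tau\in(0,1]$, choose $\Omega\in(0,1)$ with $\Omega=\cos\Omega\tau$. Then choose $\rho>0$ with $1/(1+k(\rho))=\sin\Omega\tau$. The function $\rho e^{i\Omega t}$ solves (1) and does not decay.

*One-sided Lipschitz drift.* Take $f(z)=(1+i\log(1+|z|))z$ and $u(z)=-2z$. Then $f$ has one-sided Lipschitz constant $3/2$, and $|y(t)|=e^{-t}|y(0)|$. For any $\tau\le1/2$, the function $\rho e^{i\Omega t}$ solves (1) when $\Omega=\pi/(3\tau)$ and $\log(1+\rho)=\Omega-\sqrt3$.

## 5. Proof of Theorem 3

We estimate errors only on unit intervals and propagate them with the delay-free flow. This is the "Lady Windermere's fan" argument from numerical analysis [11].

Write the starting time as $0$. The functional $[Z]=(\mathbb E_0|Z|^p)^{\kappa/p}$ is subadditive for every $p>0$. Put $a_k=[\,\|x_k\|\,]$. For integers $0\le j<n$, we have on $[n-1,n]$

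$$x=y^j+\sum_{k=j}^{n-2}(y^{k+1}-y^k)+(x-y^{n-1}).$$

Lemma 6(a) and E give

$$\mathbb E_0\sup_{[n-1,n]}|y^j|^p\le CMe^{-\gamma(n-1-j)}\,\mathbb E_0\|x_j\|^p .$$

Since $y^{k+1}(k+1)=x(k+1)$, Lemma 6(a), then (5), then Lemma 6(b) give

$$\mathbb E_0\sup_{[n-1,n]}|y^{k+1}-y^k|^p\le Ce^{p\ell(n-k-2)}\varepsilon^p\,\mathbb E_0\|x_k\|^p .$$

The last term is bounded directly by Lemma 6(b).

Put $A_k=e^{\kappa\lambda k/p}a_k$ and $\mu=\ell+\lambda/p$. For some $C_1\ge1$ independent of $M$ and $\lambda$, we obtain

$$A_n\le\big(C_1Me^{-(\gamma-\lambda)(n-j)}\big)^{\kappa/p}A_j+\sum_{k=j}^{n-1}\big(C_1\varepsilon e^{\mu(n-k)}\big)^\kappa A_k . \tag{12}$$

Choose

$$C_2=2^{p/\kappa}C_1,\qquad T=\Big\lceil\frac{\log(C_2M)}{\gamma-\lambda}\Big\rceil,\qquad j=\max(0,n-T).$$

Then $e^{\mu T}\le e^{\ell+\gamma/p}(C_2M)^{\theta(\lambda)}$. The coefficients in the sum in (12) therefore total at most

$$\frac{\big(C_1e^{\ell+\gamma/p}\,\varepsilon\,(C_2M)^{\theta(\lambda)}\big)^\kappa}{1-e^{-\kappa\ell}} .$$

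If $\varepsilon\le(CM)^{-\theta(\lambda)}$ and $C\ge C_2$, then $\varepsilon(C_2M)^{\theta(\lambda)}\le(C_2/C)^{\ell/\gamma}$. So the total is at most $\frac12$ for a large $C$ that does not depend on $M$ or $\lambda$.

For $n<T$, (12) gives

$$A_n\le(C_1M)^{\kappa/p}A_0+\tfrac12\max_{k<n}A_k .$$

For $n\ge T$ the first coefficient in (12) is at most $\frac12$, so $A_n\le\max_{k<n}A_k$. By induction $A_n\le2(C_1M)^{\kappa/p}A_0$ for all $n$. That is,

$$\mathbb E_0\|x_n\|^p\le C_2Me^{-\lambda n}\|x_0\|^p .$$

Non-integer times cost a further factor $2e^\gamma$, which we absorb into $C$. The final assertion follows from the continuity of $\theta$ at $0$. ∎

## 6. Proof of Theorem 4

We build a system with a repelling subspace on which solutions decay too slowly, or grow. Without delay, a random forcing of size $\tau$ pushes solutions away from this subspace into a damped region. A delay of $\tau$ cancels the forcing exactly.

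### Two auxiliary facts

Fix an integer $d>1/\theta$. Regard $\mathbb C\times\mathbb C^d$ as a real Euclidean space with points $x=(z,w)$. Put

$$\psi(x)=\frac{|w|^2}{|x|^2},\qquad Q(x)=(0,w)-3\psi(x)x,\qquad Q(0)=0 .$$

**Lemma 8.** *The map $Q$ is globally Lipschitz, and $(x-x')\cdot(Q(x)-Q(x'))\le|x-x'|^2$.*

*Proof.* The map is homogeneous of degree one and smooth away from $0$, so it is Lipschitz. It suffices to show that $h\cdot DQ(x)h\le|h|^2$ when $|x|=1$.

Write $c=|z|$, $s=|w|$ and $h=(h_1,h_2)$. Choose real $\alpha_1,\alpha_2$ with $|\alpha_i|\le|h_i|$, $z\cdot h_1=c\alpha_1$ and $w\cdot h_2=s\alpha_2$. Put

$$\xi=c\alpha_1+s\alpha_2,\qquad \chi=c\alpha_2-s\alpha_1 .$$

Then $x\cdot h=\xi$, $D\psi(x)h=2sc\chi$, $\alpha_1=c\xi-s\chi$ and $\xi^2+\chi^2\le|h|^2$. Hence

$$
\begin{aligned}
|h|^2-h\cdot DQ(x)h&=|h_1|^2+3s^2|h|^2+6sc\,\xi\chi\\
&\ge(c\xi-s\chi)^2+3s^2(\xi^2+\chi^2)+6sc\,\xi\chi\\
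&=(c\xi+2s\chi)^2+3s^2\xi^2\ge0 .\qquad∎
\end{aligned}
$$

**Lemma 9.** *Let $r(t)\in\{-1,1\}^d$ have independent coordinates, each changing sign at rate $a$. For each initial mode, $W=a\int_0^\infty e^{-at}r(t)\,dt$ has a density on $\mathbb R^d$ bounded by $1$.*

*Proof.* This is a classical beta law for the telegraph process; we include the argument. By independence and symmetry, take $d=1$ and $r(0)=1$. If $T_1$ is the first jump time, $U=e^{-aT_1}$ is uniform on $(0,1)$. The variable $Y=(1+W)/2$ satisfies $Y=1-UY'$, where $Y'$ is a copy of $Y$ independent of $U$.

This equation determines a unique law on $[0,1]$, as one sees by iterating it. If $Y'$ has density $2y$, then $UY'$ has density $2(1-y)$, so $1-UY'$ has density $2y$. Thus $W$ has density $(1+w)/2$ on $[-1,1]$. ∎

### The system

For small $\tau>0$, define

$$\varpi=i-\frac\lambda p+\tau,\qquad b=1-e^{-\varpi\tau},\qquad \eta=\sqrt d\,|b|,$$

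$$a=\ell+\frac\lambda p-\tau-\eta,\qquad \gamma_1=\gamma-\lambda+p(\tau+\eta).$$

As $\tau\to0$, $|b|/\tau$ has a positive limit and $\gamma_1/a=1/\theta+O(\tau)$. We may therefore assume that $0<\eta\le a$, that $\gamma_1\le2pa$, and that $\gamma_1/a\le d'$ for a fixed $d'<d$.

Take the chain of Lemma 9 with this $a$. For $\sigma\in\{-1,1\}^d$, put

$$f(x,\sigma)=\varpi x+aQ(x)-(0,e^{-\varpi\tau}z\sigma),\qquad u(x,\sigma)=(0,z\sigma),\qquad g=0 .$$

The Lipschitz constants and jump rates are bounded uniformly in $\tau$.

The function $x(t)=(e^{\varpi t},0)$ solves (1) for every path of $r$, and $|x(t)|^p=e^{(p\tau-\lambda)t}$.

The delay-free drift is $F(x,\sigma)=\varpi x+aQ(x)+(0,bz\sigma)$. By Lemma 8, its one-sided Lipschitz constant is at most $\operatorname{Re}\varpi+a+\eta=\ell$. Thus (5) holds pathwise.

### Stability without delay

By time homogeneity, it suffices to start at time $0$ from a fixed mode and a fixed $y(0)\ne0$. Write $y=(z,w)$. Direct calculation gives

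$$\frac d{dt}\log|y|^p\le\gamma_1-\gamma-2pa\,\psi(y). \tag{13}$$

If $z(0)=0$, then $z\equiv0$ and $\psi\equiv1$, so $|y(t)|^p\le e^{-\gamma t}|y(0)|^p$.

Otherwise $z$ never vanishes, and $\rho=w/z$ solves the linear equation $\rho'=a\rho+b\,r(t)$. The real vector $Z=\operatorname{Re}(a\rho/b)$ satisfies $Z'=a(Z+r)$. Therefore

$$Z(t)=e^{at}(Z(0)+W)-a\int_t^\infty e^{-a(t'-t)}r(t')\,dt' .$$

The last term has norm at most $\sqrt d$.

Let $D=\min(1,|Z(0)+W|)$, which is a.s. positive. Define $H\ge0$ by $e^{aH}=2a/(|b|D)$. For $t\ge H$,

$$|\rho(t)|\ge\frac{|b|}a\big(e^{at}D-\sqrt d\big)=2e^{a(t-H)}-\frac\eta a\ge e^{a(t-H)} .$$

Hence $1-\psi=(1+|\rho|^2)^{-1}\le e^{-2a(t-H)}$ for $t\ge H$. It follows that for all $t\ge0$,

$$2a\int_0^t\psi(y(t'))\,dt'\ge2a(t-H)_+-1 .$$

Insert this in (13) and use $2pa(t-H)_+\ge\gamma_1(t-H)$. This gives

$$|y(t)|^p\le e^pe^{\gamma_1H}e^{-\gamma t}|y(0)|^p .$$

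By Lemma 9, uniformly in the initial data,

$$\mathbb Ee^{\gamma_1H}=\Big(\frac{2a}{|b|}\Big)^{\gamma_1/a}\mathbb ED^{-\gamma_1/a}\le\Big(\frac{2a}{|b|}\Big)^{\gamma_1/a}\Big(1+\int_{\xi\in\mathbb R^d,\ |\xi|\le1}|\xi|^{-d'}d\xi\Big).$$

The integral is finite because $d'<d$. Since $\gamma_1/a=1/\theta+O(\tau)$ and $\tau\log\tau\to0$, the right side is $O(\tau^{-1/\theta})$.

Thus $\mathrm E(C_0\tau^{-1/\theta},\gamma)$ holds for all small $\tau$, with $C_0$ independent of $\tau$. Given a large $M$, take $\tau=(C_0/M)^\theta$. ∎

## 7. Proof of Proposition 5

Put $h=L_2\tau$, $E=e^{\Lambda T}$ and $D=L_2T\omega E$. Since $h\le\omega$, (6) implies $D<1$ and $2h<1$.

Fix $s$, and write

$$|Z|_*=(\mathbb E_s|Z|^{\bar p})^{1/\bar p},\qquad m(t)=\sup_{s\le t'\le t}|x(t')|_*,\qquad N=|x(s)|+hO(s).$$

We have

$$|\hat x(t)-x((t-\delta(t))\vee s)|\le O(s)\mathbf 1_{\{t\le s+\tau\}}. \tag{14}$$

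As $\delta$ is deterministic, it follows that $|\hat x(t)|_*\le m(t)+O(s)\mathbf 1_{\{t\le s+\tau\}}$. Itô's formula and Hölder's inequality give $m(t)\le N+\Lambda\int_s^tm$. So $m(t)\le Ne^{\Lambda(t-s)}$.

We use the standard inequality $|\int\Phi\,dB|_*^2\le(\bar p-1)\int|\Phi|_*^2\,dt$. Together with (14), it yields

$$|\hat x(t)-x(t)|_*\le\omega m(t)+O(s)\mathbf 1_{\{t\le s+\tau\}}+hO(s)\mathbf 1_{\{t\le s+2\tau\}} .$$

Applying Itô's formula and Hölder's inequality to $x-y^s$ gives

$$
\begin{aligned}
|x(s+T)-y^s(s+T)|_*&\le L_2\int_s^{s+T}e^{\Lambda(s+T-t)}|\hat x(t)-x(t)|_*\,dt\\
&\le DN+hE(1+2h)O(s)\\
&\le D|x(s)|+3hE\,O(s).
\end{aligned}
$$

With $t=s+T$, we also have

$$O(t)\le\sup_{t-\tau\le t'\le t}|x(t')-x(t-\tau)|+|x(t)-x(t-\tau)| .$$

Since $T\ge2\tau$, Doob's inequality gives $|O(s+T)|_*\le3\omega EN$.

Write the starting time as $0$, and put $a_j=[x(jT)]$ and $b_j=[O(jT)]$ in the notation of Section 5. Jensen's inequality, subadditivity and property E give, componentwise,

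$$
\begin{pmatrix}a_{j+1}\\b_{j+1}\end{pmatrix}\le
\begin{pmatrix}(Me^{-\gamma T})^{\kappa/p}+D^\kappa&(3hE)^\kappa\\(3\omega E)^\kappa&(3h\omega E)^\kappa\end{pmatrix}
\begin{pmatrix}a_j\\b_j\end{pmatrix}.
$$

By (6), this nonnegative matrix strictly decreases both entries of the positive vector $(1,\,2(3\omega E)^\kappa)^{\mathsf T}$. Its spectral radius is therefore less than $1$, and $a_j,b_j$ decay geometrically.

The solution after time $jT$ uses only the history on $[jT-\tau,jT]$, which is bounded by $|x(jT)|+O(jT)$. Lemma 6(a) therefore covers the intermediate times and proves S. ∎

## 8. Limitations

Optimality is proved for the standard case with $\theta(\lambda)>1/(2p)$. I do not claim that $\varepsilon=\sqrt\tau$ is optimal for general delays, or that the constants in (6) are best possible. All delays here are small, whereas [5, 6] also allow a separate large delay in the plant. The high-probability results of [8, 9] remain relevant when U fails.

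## References

1. J. Hu, W. Liu, F. Deng, X. Mao, *Advances in stabilization of hybrid stochastic differential equations by delay feedback control*, SIAM J. Control Optim. 58 (2020). Numbering follows arXiv:1907.12080.
2. Q. Guo, X. Mao, R. Yue, *Almost sure exponential stability of stochastic differential delay equations*, SIAM J. Control Optim. 54 (2016).
3. X. Zong, T. Li, G. Yin, J.-F. Zhang, *Delay tolerance for stable stochastic systems and extensions*, IEEE Trans. Automat. Control 66 (2021), 2604–2619.
4. M. Song, Y. Geng, M. Liu, *Stability equivalence among stochastic differential equations and stochastic differential equations with piecewise continuous arguments and corresponding Euler–Maruyama methods*, Appl. Math. Comput. 400 (2021), 125813.
5. X. Li, X. Mao, *Stabilisation of highly nonlinear hybrid stochastic differential delay equations by delay feedback control*, Automatica 112 (2020).
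6. H. Dong, X. Mao, *Advances in stabilization of highly nonlinear hybrid delay systems*, Automatica 136 (2022).
7. H. Xu, X. Mao, *Improved delay-dependent stability of superlinear hybrid stochastic systems with general time-varying delays*, Nonlinear Anal. Hybrid Syst. 50 (2023), 101413.
8. K. Sun, Y. Wang, S. Zhou, W. Lin, X. Mao, *High-probability sampled-data stabilization of general nonlinear stochastic systems*, arXiv:2609.27345 (2026).
9. Y. Wang, K. Sun, S. Zhou, X. Mao, *Exponential stability of slow–fast stochastic systems with delay*, arXiv:2610.19008 (2026).
10. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
11. E. Hairer, S. P. Nørsett, G. Wanner, *Solving Ordinary Differential Equations I*, 2nd ed., Springer, 1993.
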